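\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\pl}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\To}{\longrightarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ch}{\check C}
\newcommand{\ov}{\overline}

\title{Hochschild cohomology of projective complete intersections}
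\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hochschild cohomology of every complete intersection in projective space, with arbitrary singularities and with coefficients in any twist of the structure sheaf. In characteristic zero, each Hodge component is obtained from two complexes of Koszul type linked by an explicit Bezoutian. A one-parameter deformation of these complexes gives the answer over any field. This extends the theorem of Liu and Lowen on hypersurfaces of degree $d$ in $\PP^n$, and corrects it for $d\geq 2n+2$. For isolated singularities we express the difference with the smooth case by defects of linear systems. We also show that smoothness of a complete intersection is detected by a single Hochschild cohomology group, of any positive even degree or of any degree above twice the dimension.
\end{abstract}

\maketitle

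\section{Introduction}

The Hochschild cohomology of a scheme controls the deformations of its category of quasi-coherent sheaves, much as the cohomology of the tangent sheaf controls those of a smooth variety \cite{LV}. For a projective scheme $X$ over a field $k$, with diagonal $\Delta$, put
\[
HH^i(X,\OO(m))=\Ext^i_{X\times X}(\Delta_*\OO_X,\Delta_*\OO_X(m)),\qquad HH^i(X)=HH^i(X,\OO).
\]
Unless stated otherwise, $k$ is algebraically closed of characteristic zero. Buchweitz and Flenner \cite{BF} proved that $L\Delta^*\Delta_*\OO_X\cong\bigoplus_r\wedge^r\LL_X[r]$, where $\wedge^r\LL_X$ is the derived exterior power of the cotangent complex. This gives the Hodge decomposition
\begin{equation}\label{eq:BF}
HH^i(X,\OO(m))=\bigoplus_{r\geq0}HH^i(X,\OO(m))_r,\qquad HH^i(X,\OO(m))_r=\Ext_X^{i-r}(\wedge^r\LL_X,\OO_X(m)).
\end{equation}
For smooth $X$ it is the Hochschild--Kostant--Rosenberg (HKR) decomposition.

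For smooth complete intersections, the groups \eqref{eq:BF} are twisted Hodge cohomology groups, and they have long been studied, notably through Jacobian rings \cite{Br}, \cite{Te}, \cite{Ko}, \cite{AS}. Comparisons with the Hochschild cohomology of the affine cone appear in \cite{BN}, \cite{DFF}. Singular Calabi--Yau hypersurfaces can be treated by matrix factorizations \cite{BFK}, \cite{LU}. The closest result to ours is that of Liu and Lowen \cite[Thm.\ 1.1]{LL}, who evaluate \eqref{eq:BF} for $m=0$ and hypersurfaces with arbitrary singularities. In this paper we treat every codimension, every $m$ and every field.

Let $R=k[x_0,\ldots,x_n]$, and let $F_1,\ldots,F_c$, $1\leq c\leq n$, be a regular sequence of forms of degrees $d_j\geq2$. Put
\[
S=R/(F_1,\ldots,F_c),\qquad X=\Proj S,\qquad N=n-c,\qquad a=d_1+\cdots+d_c-n-1.
\]
Thus $\dim X=N$ and $\omega_X=\OO_X(a)$. The scheme $X$ need not be reduced. Consider the algebra
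\[
K=R[y_1,\ldots,y_c]\ot\wedge(\xi_0,\ldots,\xi_n,\eta_1,\ldots,\eta_c)
\]
with the three gradings
\[
\begin{array}{l|cccc}
 & x_i&\xi_i&y_j&\eta_j\\ \hline
\text{cohomological degree}&0&1&2&-1\\
\text{weight}&0&1&1&0\\
\text{twist}&1&-1&-d_j&d_j
\end{array}
\]
and define
\[
\iota_j=\sum_i\frac{\pl F_j}{\pl x_i}\pl_{\xi_i},\qquad
\pl=\sum_j(y_j\iota_j+F_j\pl_{\eta_j}),\qquad
\ep=\sum_ix_i\xi_i-\sum_jd_jy_j\eta_j.
\]
Then $\pl$ is a differential, and both $\ep$ and $\nu=\iota_1\cdots\iota_c(\xi_0\cdots\xi_n)$ are cocycles. Let
\[
R^-=(x_0\cdots x_n)^{-1}k[x_0^{-1},\ldots,x_n^{-1}]
\]
be the top local cohomology module of $R$, and let $K^-=R^-\ot_RK$. Writing a subscript $r,m$ for the part of weight $r$ and twist $m$, we set
\[
P^i_{r,m}=H^i(K/\ep K)_{r,m},\qquad D^i_{r,m}=H^{i-n}(K^-/\ep K^-)_{r,m}.
\]
These are cohomology groups of finite-dimensional complexes. For $m\neq a$, formula \eqref{eq:beta} defines a map $\beta\colon D^i_{r,m}\to P^{i+1}_{r,m}$ in terms of divided differences of the $F_j$ and their partial derivatives. We call it the \emph{Bezoutian}. Our main result reads as follows.

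\begin{theorem}\label{thm:main}
Let $X\subset\PP^n$ be a complete intersection as above, and let $m\in\ZZ$. The group $HH^i(X,\OO(m))_r$ vanishes for $i<r$. For $i\geq r$ it is isomorphic to:
\begin{enumerate}
\item when $m<a$,
\[
\coker\bigl(\beta\colon D^{i-1}_{r,m}\to P^i_{r,m}\bigr)\oplus\ker\bigl(\beta\colon D^i_{r,m}\to P^{i+1}_{r,m}\bigr),
\]
which equals $P^i_{r,m}\oplus D^i_{r,m}$ if $r\leq N$, and equals $P^i_{r,m}$ if $r\geq a-m$;
\item when $m=a$,
\[
\begin{cases}
P^i_{r,a}\oplus k,& i=N,\\
P^i_{r,a}/k\nu,& i=r=N+1,\\
P^i_{r,a},&\text{otherwise};
\end{cases}
\]
\item when $m>a$, the group $P^i_{r,m}$.
\end{enumerate}
\end{theorem}

The algebraic ingredients are prepared in \S\ref{sec:mixed} and the local ones in \S\ref{sec:local}. The theorem is proved in \S\ref{sub:proof}.

In \S\ref{sub:fields} we remove the hypothesis on $k$. Over any field, $HH^i(X,\OO(m))$ is computed by the Bezoutian of a deformation $K_q$ of $K$ (Theorem \ref{thm:fields}). If $a-m$ is nonzero in $k$, the parameter $q$ can be eliminated: formulas (1) and (3), summed over $r$, remain valid. If $a$ is negative and nonzero in $k$, we also identify the ring $HH^\bullet(X)$. We do not determine the cup product for $a\geq0$.

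In \S\ref{sub:hyper} we return to hypersurfaces of degree $d$, with $m=0$. For $d>n+1$, the formula of \cite[Thm.\ 1.1(1)]{LL} is what Theorem \ref{thm:main} would give if $\beta$ were zero. We show that it holds for all hypersurfaces of degree $d$ precisely when $d\leq2n+1$, and we determine the correction for larger $d$ (Theorem \ref{thm:hyper}). Only $HH^{2n-1}$ and $HH^{2n}$ are affected. A smooth plane sextic already requires the correction.

In \S\ref{sub:isolated} we compare a complete intersection $X$ having isolated singularities with a smooth one $Y$ of the same multidegree (Theorem \ref{thm:isolated}). For a hypersurface in $\PP^n$, $n\geq2$, whose singular scheme $\Sigma$ has finite length $\tau$, the result is
\begin{equation}\label{eq:series}
\sum_i\dim HH^i(X)\,z^i=\sum_i\dim HH^i(Y)\,z^i+(1+z)\sum_{r\geq1}\delta_rz^{2r-1},
\end{equation}
where $\delta_r=h^1\bigl(\PP^n,\mc I_\Sigma((n+1-r)d-2n-2)\bigr)$ for $r<n$, and $\delta_r=\tau$ for $r\geq n$.

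Finally, Liu and Lowen prove that a hypersurface is smooth if the HKR decomposition holds for $HH^2$. In \S\ref{sub:smooth} we extend this to complete intersections and to any positive even degree. We also show that a singular complete intersection of dimension $N\geq1$ has $HH^i(X)\neq0$ for all $i\geq2N$. This is a projective counterpart of the affine results of Avramov and Iyengar \cite{AI}. Both statements fail for projective local complete intersections.

\section{Mixed complexes and Bezoutians}\label{sec:mixed}

This section is purely algebraic, and $k$ is any field except in Lemma \ref{lem:t}. The triple $(K,\pl,\ep)$ is a mixed complex of the kind attached to orthogonal sequences in \cite[\S2]{LL}. We apply that construction over the polynomial ring $R[y]$ instead of $S$, to the Cayley form $W=\sum_jy_jF_j$ used in \cite{Te}, \cite{Ko}.

List the pairs $(x_i,\xi_i)$ and $(y_j,\eta_j)$ as $(z_\alpha,\zeta_\alpha)$, and let $w_\alpha$ be the twist of $z_\alpha$. Then $\zeta_\alpha$ has twist $-w_\alpha$, and
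\[
\pl=\sum_\alpha\frac{\pl W}{\pl z_\alpha}\pl_{\zeta_\alpha},\qquad\ep=\sum_\alpha w_\alpha z_\alpha\zeta_\alpha,\qquad\sum_\alpha w_\alpha=-a.
\]
We let $\ep$ act by left multiplication. Since $W$ has twist zero, Euler's formula gives $\pl\ep+\ep\pl=0$. We write $\ov V=V/\ep V$. The parts of $V$ of weight $r$ and of twist $m$ are denoted by $V_r$ and $V_{(m)}$.

Let $S[\xi,y]=S[y]\ot\wedge(\xi)$ be the quotient of $K$ by the $F_j$ and the $\eta_j$. The projection
\begin{equation}\label{eq:proj}
K\To S[\xi,y]
\end{equation}
is a quasi-isomorphism. Indeed, after filtering by the cohomological degree in $\xi$ and $y$, it becomes a sum of copies of the Koszul resolution of $S$. Note that $S[\xi,y]_r$ is a complex of free $S$-modules in degrees $r,\ldots,2r$.

\begin{lemma}\label{lem:split}
Suppose that $m-a\neq0$ in $k$. Let $M$ be a bounded complex of graded modules over the Weyl algebra $k\langle x_i,\pl_{x_i}\rangle$, and let $V=(M\ot_RK)_{(m)}$. Then $V$ is exact for $\ep$, and $\ov V$ is a direct summand of the complex $V$, naturally in $M$. Moreover, the sequence
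\[
0\To H^{i-1}(\ov V)\overset{\ep}{\To}H^i(V)\To H^i(\ov V)\To0
\]
is exact.
\end{lemma}

\begin{proof}
The divergence $\operatorname{div}=\sum_\alpha\pl_{z_\alpha}\pl_{\zeta_\alpha}$ acts on $V$. It anticommutes with $\pl$ because the Hessian of $W$ is symmetric. Furthermore,
\[
\operatorname{div}\circ\,\ep+\ep\circ\operatorname{div}=\sum_\alpha w_\alpha(z_\alpha\pl_{z_\alpha}-\zeta_\alpha\pl_{\zeta_\alpha}+1)=m-a.
\]
Hence $(m-a)^{-1}\operatorname{div}\circ\,\ep$ is a natural idempotent chain map. It preserves weights, and its kernel is $\ep V=\ker\ep$. All assertions follow.
\end{proof}

The twist $m=a$ needs a different tool. Let $t$ have degree $0$, weight $1$ and twist $0$, and give $K[t]$ the differential $\pl+\ep\pl_t$. The operator $\pl_t$ is a chain map lowering the weight by one. Put $\omega=\xi_0\cdots\xi_n\eta_1\cdots\eta_c\in K^{N+1}_{n+1,a}$.

\begin{lemma}\label{lem:t}
Suppose that $k$ has characteristic zero.
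\begin{enumerate}
\item The kernel of the map $K[t]_r\to\ov K_r$, $t\mapsto0$, is acyclic for $r\leq n+1$. For $r\geq n+2$ its cohomology is one-dimensional and lies in degree $N+1$.
\item There is a nonzero class $[\Omega]\in H^{N+1}(K[t])_{n+1,a}$ such that $\pl_t^c\Omega$ is a nonzero scalar multiple of $\nu$. In particular $\pl_t^{c+1}\Omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $(K,\ep)$ is the Koszul complex of the regular sequence $(w_\alpha z_\alpha)$, so its cohomology is $k\omega$. Hence the cohomology of the kernel $\ep K\oplus tK[t]$ with respect to $\ep\pl_t$ is $\bigoplus_{j\geq1}k\omega t^j$. In each weight we have a bounded double complex, and the claim follows.

(2) Let $\Theta=\sum_jd_j^{-1}\pl_{\eta_j}\iota_j$. It commutes with $\pl$. From $\iota_j(\ep)=d_jF_j$ and $\pl_{\eta_j}(\ep)=-d_jy_j$ we get $\Theta\ep-\ep\Theta=\pl$. Since $\ep\omega=0$, it follows that $\ep\Theta^l\omega+l\,\pl\Theta^{l-1}\omega=0$ for $l\geq1$. As $\Theta^{c+1}=0$, the element
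\[
\Omega=\sum_{l=0}^c\frac{t^l}{(l!)^2}\,\Theta^l\omega
\]
is a cocycle, and $\Theta^c\omega$ is a nonzero scalar multiple of $\nu$. All coboundaries lie in the ideal generated by the $x_i$ and $y_j$. The term $\omega$ shows that $\Omega$ does not.
\end{proof}

Let $\Ch=(\bigoplus_iR_{x_i}\to\cdots\to R_{x_0\cdots x_n})$ be the \v Cech complex, in degrees $0,\ldots,n$. It fits into an exact sequence of modules over the Weyl algebra
\begin{equation}\label{eq:cech}
0\To R\To\Ch^0\To\cdots\To\Ch^n\To R^-\To0.
\end{equation}
For a complex $G$ of graded free $R$-modules, we obtain a natural long exact sequence
\begin{equation}\label{eq:les}
\cdots\To H^i(G)\To H^i(\Ch\ot_RG)\To H^{i-n}(R^-\ot_RG)\To H^{i+1}(G)\To\cdots.
\end{equation}
Here $H^i(\Ch\ot_RG)_{(m)}$ is the hypercohomology of the complex of sheaves $\widetilde G(m)$ on $\PP^n$. The group $H^{i-n}(R^-\ot_RG)$ is the local cohomology $H^{i+1}_{\mathfrak m}(G)$ at $\mathfrak m=(x_0,\ldots,x_n)$.

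To describe the last map of \eqref{eq:les}, take a second set of variables $x'$. For $g\in R$ put
\[
(\nabla_ig)(x,x')=\frac{g(x'_0,\ldots,x'_{i-1},x_i,\ldots,x_n)-g(x'_0,\ldots,x'_i,x_{i+1},\ldots,x_n)}{x_i-x'_i},
\]
so that
\begin{equation}\label{eq:tele}
\sum_i(x_i-x_i')\nabla_ig=g(x)-g(x').
\end{equation}
For $\varphi\in R^-$ and $b\in k[x,x']$, let $\langle\varphi,b\rangle\in R$ be the coefficient of $(x'_0\cdots x'_n)^{-1}$ in $\varphi(x')b(x,x')$. Both operations apply to matrices entry by entry. Choose a basis of $G$, let $\delta$ be the matrix of its differential, and define, for a basis element $v$,
\begin{equation}\label{eq:beta}
\beta(\varphi\ot v)=\bigl\langle\varphi,(\nabla_0\delta)(\nabla_1\delta)\cdots(\nabla_n\delta)\,v\bigr\rangle.
\end{equation}
For the Koszul complex of $n+1$ forms, this is the Bezoutian of elimination theory \cite{DD}, \cite{Cox}. Similar products of divided differences occur for matrix factorizations \cite{CM}.

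\begin{proposition}\label{prop:bez}
Up to sign, the map $H^{i-n}(R^-\ot_RG)\to H^{i+1}(G)$ in \eqref{eq:les} is induced by $\beta$.
\end{proposition}

\begin{proof}
Define $M_0=R$ and $M_{i+1}=M_i[x_i^{-1}]/M_i$, so that $M_{n+1}=R^-$. The complex $R\to\Ch$ is the tensor product of the complexes $k[x_i]\to k[x_i^{\pm1}]$. Hence \eqref{eq:cech} is, up to sign, the Yoneda product of the extensions
\[
0\To M_i\To M_i[x_i^{-1}]\To M_{i+1}\To0.
\]
Our map is the composite of their connecting maps, after tensoring with $G$.

The $i$-th connecting map lifts a cocycle using negative powers of $x_i$, applies $\delta$, and keeps the part which is polynomial in $x_i$. For $\varphi\in x_i^{-1}k[x_i^{-1}]$ and $g\in k[x_i]$, the polynomial part of $g\varphi$ is the coefficient of $(x_i')^{-1}$ in
\[
\varphi(x_i')\,\frac{g(x_i)-g(x_i')}{x_i-x_i'},
\]
as one sees on monomials. At this step $x_0,\ldots,x_{i-1}$ still act on negative powers, and we write them with primes, while $x_{i+1},\ldots,x_n$ act on polynomials. So the step applies $\nabla_i\delta$ and takes the coefficient of $(x'_i)^{-1}$. Composing for $i=n,\ldots,0$ gives \eqref{eq:beta}.
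\end{proof}

Take $G=K$ with its monomial basis, and suppose that $m-a\neq0$ in $k$. By Lemma \ref{lem:split}, the twist $m$ part of \eqref{eq:les} has as a direct summand the exact sequence
\begin{equation}\label{eq:lesbar}
\cdots\To D^{i-1}_{r,m}\overset{\beta}{\To}P^i_{r,m}\To H^i(\Ch\ot_R\ov K)_{r,m}\To D^i_{r,m}\overset{\beta}{\To}P^{i+1}_{r,m}\To\cdots.
\end{equation}
This defines the map $\beta$ of Theorem \ref{thm:main}: lift a class to a cocycle of $K^-$, apply \eqref{eq:beta} with $\delta=\pl$, and reduce modulo $\ep$.

\begin{lemma}\label{lem:vanish}
Suppose that $m-a\neq0$ in $k$. Then $P^i_{r,m}=0$ for $i>2r$, and $D^i_{r,m}=0$ if $i<r+N$ or $r\geq a-m$. Consequently $\beta=0$ unless $N<r<a-m$.
\end{lemma}

\begin{proof}
The complex $K_r$ vanishes in degrees above $2r$. Since $S$ has depth $N+1$, the quasi-isomorphism \eqref{eq:proj} gives $H^{i+1}_{\mathfrak m}(K_r)=0$ for $i<r+N$, and $D^i_{r,m}$ is a summand of this group. Next, $\ep$ embeds $D^\bullet_{r,m}$ in $H^\bullet(K^-)_{r+1,m}$, and every monomial of $K^-_{r+1}$ has twist at most $a-r-1$. Finally, a nonzero map $D^i_{r,m}\to P^{i+1}_{r,m}$ requires $r+N\leq i<2r$.
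\end{proof}

\section{Hochschild cohomology of local complete intersections}\label{sec:local}

In this section $X$ is, more generally, the zero scheme of a regular section of a rank $c$ vector bundle on a smooth variety $M$ of dimension $N+c$. Let $\mc N$ be the normal bundle. The cotangent complex is $\mc N^\vee\to\Omega_M|_X$. By \cite[Ch.\ III, Prop.\ 3.3.6; Ch.\ VIII, Cor.\ 2.1.2.2]{Il}, $\wedge^r\LL_X$ is represented by the complex of vector bundles
\[
\mc L_r:\quad(\Sym^r\mc N)^\vee\To\cdots\To\Omega_M^{r-1}\ot\mc N^\vee\To\Omega^r_M|_X
\]
in degrees $-r,\ldots,0$. Its dual is the Koszul complex
\[
\mc F_r:\quad\wedge^r\mc T_M|_X\To\wedge^{r-1}\mc T_M\ot\mc N\To\cdots\To\Sym^r\mc N
\]
of the Jacobian map $\mc T_M|_X\to\mc N$, in degrees $0,\ldots,r$. Writing $H^j(X,-)$ also for hypercohomology, we have for projective $X$
\begin{equation}\label{eq:HF}
HH^i(X,\OO(m))_r=H^{i-r}(X,\mc F_r(m)).
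\end{equation}
In particular this group vanishes for $i<r$.

Let $\mc T^1$ be the cokernel of the Jacobian map. Let $\Sigma\subset X$ be the singular scheme, defined by the maximal minors of this map. Put
\[
\mc J_0=\OO_\Sigma,\qquad\mc J_s=\Sym^s\mc T^1\quad(s\geq1).
\]
All these sheaves have the singular locus as their support. We have $\mc H^0(\mc F_r)=(\Omega_X^r)^\vee$, and $\mc H^r(\mc F_r)=\mc J_r$ for $r\geq1$. On the smooth locus, $\mc L_r$ and $\mc F_r$ are quasi-isomorphic to $\Omega^r_X$ and $\wedge^r\mc T_X$.

The complexes $\mc C_r$ in the next lemma belong to the Eagon--Northcott family \cite[\S A2.6]{Ei}.

\begin{lemma}\label{lem:local}
Suppose that $N\geq1$ and that $X$ has isolated singularities.
\begin{enumerate}
\item For $r\leq N$, the complex $\mc L_r$ has cohomology only in degree zero.
\item For $r,s\geq0$ with $r+s=N$, there is a triangle $\mc L_s\ot\omega_X^{-1}\to\mc F_r\to\mc C_r$, where the cohomology of $\mc C_r$ has finite length and lies in degrees $r-1$ and $r$.
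\item For $r>N$, the cohomology of $\mc F_r$ has finite length. At a hypersurface singularity with Tjurina number $\tau_p$, it has length $\tau_p$ in each of the degrees $r-1$ and $r$, and vanishes in the others.
\end{enumerate}
\end{lemma}

\begin{proof}
The local rings at closed points have depth $N$. The complex $\mc L_r$ has length $r$, and its negative cohomology has finite length. So (1) follows from the acyclicity lemma \cite[Lemma 20.11]{Ei}.

For the rest we use the following observation. If a bounded complex $G$ of finite free $\OO_{X,p}$-modules starts in degree $e$ and has cohomology of finite length, then $H^j(G)=H^j_{\{p\}}(G)=0$ for $j<e+N$.

(2) Exterior multiplication by the differentials of the $c$ local equations defines a map
\[
\Omega^s_M\ot\det\mc N^\vee\To\Omega^{s+c}_M|_X\cong(\wedge^r\mc T_M\ot\omega_M)|_X.
\]
Its composites with the adjacent differentials of $\mc L_s$ and $\mc F_r$ vanish, since they repeat the differential of an equation. As $\omega_X=\omega_M\ot\det\mc N$, we obtain a chain map $\mc L_s\ot\omega_X^{-1}\to\mc F_r$. On the smooth locus it induces the usual isomorphism $\Omega_X^s\ot\omega_X^{-1}\cong\wedge^r\mc T_X$. Its cone $\mc C_r$ lies in degrees $-s-1,\ldots,r$, and the observation applies.

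(3) On the smooth locus $\wedge^r\mc T_X=0$. Near a hypersurface singularity we may take $c=1$, since $\wedge^r\LL_X$ is independent of the embedding. Then $\mc F_r$ is the full Koszul complex over $\OO_{X,p}$ of the $N+1$ partial derivatives, in degrees $r-N-1,\ldots,r$. By the observation only degrees $r-1$ and $r$ contribute, and the top cohomology is the Tjurina algebra. The Euler characteristic is zero because the number of elements exceeds $\dim\OO_{X,p}$ \cite[Thm.\ 4.7.6]{BH}.
\end{proof}

\section{Hochschild cohomology of projective complete intersections}

We return to $X=\Proj S$, so that $M=\PP^n$ and $\mc N=\bigoplus_j\OO_X(d_j)$.

\subsection{Construction of quasi-isomorphisms}

\begin{proposition}\label{prop:model}
Over any field, the complex of sheaves associated to $\ov K_r$ is quasi-isomorphic to $\mc F_r[-r]$. In characteristic zero the same holds for $K[t]_r$, and $\pl_t$ induces zero on the cohomology sheaves.
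\end{proposition}

\begin{proof}
By the Euler sequence, $\ov{S[\xi,y]}_r$ sheafifies to $\mc F_r[-r]$. After inverting $x_i$, the relation $\ep=0$ eliminates $\xi_i$. So $\ov K_{x_i}$ is isomorphic to the subcomplex of $K_{x_i}$ not involving $\xi_i$, and likewise for $S[\xi,y]$. The argument given for \eqref{eq:proj} applies to these subcomplexes and proves the first claim.

By Lemma \ref{lem:t}(1), the map $K[t]_{x_i}\to\ov K_{x_i}$ is a quasi-isomorphism. The subcomplex just used is a section of it. Hence every local class has a representative free of $t$.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}

By \eqref{eq:HF} and Proposition \ref{prop:model},
\[
HH^i(X,\OO(m))_r\cong H^i(\Ch\ot_R\ov K)_{r,m}\cong H^i(\Ch\ot_RK[t])_{r,m}.
\]

\subsubsection{Case 1: $m<a$}
The formula follows from \eqref{eq:lesbar}, and its two simplifications follow from Lemma \ref{lem:vanish}.

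\subsubsection{Case 2: $m=a$}
We apply \eqref{eq:les} to $K[t]$. The complex $K^-[t]_{r,a}$ is spanned by the single element $(x_0\cdots x_n)^{-1}\eta_1\cdots\eta_ct^r$, of degree $-c=N-n$. Hence $HH^i(X,\OO(a))_r\cong H^i(K[t])_{r,a}$ for $i\neq N,N+1$, and there is an exact sequence
\begin{equation}\label{eq:five}
0\to H^N(K[t])_{r,a}\to HH^N(X,\OO(a))_r\to k\xrightarrow{\gamma_r}H^{N+1}(K[t])_{r,a}\to HH^{N+1}(X,\OO(a))_r\to0.
\end{equation}
For $r\geq1$, the operator $\pl_t$ maps the sequence of weight $r$ to that of weight $r-1$, and it is bijective on the terms $k$.

For $r=n+1$ both Hochschild groups in \eqref{eq:five} vanish, as $N+1<r$. So $\gamma_{n+1}$ is an isomorphism, and its image is spanned by the class $[\Omega]$ of Lemma \ref{lem:t}(2). For $r\leq n+1$, the image of $\gamma_r$ is therefore spanned by $[\pl_t^{n+1-r}\Omega]$. Thus $\gamma_r=0$ for $r\leq N$, and the image of $\gamma_{N+1}$ is spanned by $[\nu]$.

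By Lemma \ref{lem:t}(1), the map $H^i(K[t])_{r,a}\to P^i_{r,a}$ is bijective, except possibly when $r\geq n+2$ and $i\in\{N,N+1\}$. This exception does not occur for $i\geq r$, and (2) follows.

\subsubsection{Case 3: $m>a$}
All groups $D^i_{r,m}$ vanish by Lemma \ref{lem:vanish}, so \eqref{eq:lesbar} gives (3). \qed

\subsection{Arbitrary ground fields}\label{sub:fields}

In this subsection $k$ is any field, so \eqref{eq:BF} is not available. Let $\Lambda=k[q^{\pm1}]$, and let $K_q=K\ot_k\Lambda$ with the differential
\[
\pl_q=(q-1)\sum_ix_i\xi_i-\sum_j(q^{d_j}-1)y_j\eta_j+\sum_{i,j}y_j\,(\nabla_iF_j)(qx,x)\,\pl_{\xi_i}+\sum_jF_j\pl_{\eta_j}.
\]
Identity \eqref{eq:tele} gives $\pl_q^2=0$. The differential preserves the twist, and $K_q/(q-1)=K$. Put $K_q^-=R^-\ot_RK_q$, and let
\[
\beta^i_q\colon H^{i-n}(K_q^-)_{(m)}\To H^{i+1}(K_q)_{(m)}
\]
be given by \eqref{eq:beta} with $\delta=\pl_q$.

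\begin{theorem}\label{thm:fields}
Let $X\subset\PP^n$ be a complete intersection over any field $k$, and let $m\in\ZZ$.
\begin{enumerate}
\item As vector spaces, $HH^i(X,\OO(m))\cong\coker\beta_q^i\oplus\ker\beta_q^{i+1}$.
\item If $a-m\neq0$ in $k$, then $HH^i(X,\OO(m))$ is isomorphic to the direct sum over $r\leq i$ of the spaces in Theorem \ref{thm:main}(1) or (3), according as $m<a$ or $m>a$.
\item If $a$ is negative and nonzero in $k$, then the ring $HH^\bullet(X)$ is the quotient of $HH^\bullet(S,S)_{(0)}$ by the ideal generated by the Euler derivation.
\end{enumerate}
\end{theorem}

The ring $HH^\bullet(S,S)$ in (3) has been determined by Buchweitz and Roberts \cite{BR}.

\begin{proof}
(1) Write $S^e=S\ot_kS$, with variables $x$ and $x'$. The sequences $F(x)$ and $x-x'$ are regular in $R\ot_kS$. By Tate's theorem \cite[Thm.\ 4]{Ta}, a graded free resolution $T$ of $S$ over $S^e$ is obtained by adjoining exterior variables $\theta_i\mapsto x_i-x_i'$ and divided power variables $s_j\mapsto\sum_i(\nabla_iF_j)\theta_i$. For a bimodule $M$, the complex $\Hom_{S^e}(T,M)$ is thus isomorphic to $M[\xi,y]$ with the differential
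\begin{equation}\label{eq:tate}
\sum_i(x_i-x_i')\xi_i+\sum_{i,j}y_j(\nabla_iF_j)\pl_{\xi_i}.
\end{equation}

For a graded bimodule $M$, let $\Phi(M)$ be the sheaf on $X\times X$ associated to the bigraded module $\bigoplus_{u,v}M_{u+v}$. The functor $\Phi$ is exact, and
\[
\Phi(S(m))=\Delta_*\OO_X(m),\qquad\Phi(S^e(-l))=\bigoplus_{u+v=l}\OO(-u,-v).
\]
So $\Phi(T)$ resolves $\Delta_*\OO_X$ by sums of line bundles. Put $C=\Ch\ot_RS$. Then $\Phi(C(m))$ resolves $\Delta_*\OO_X(m)$ by direct images from affine open subsets of $X$. There are no higher Ext groups from sums of line bundles to such sheaves. Hence $\Hom(\Phi(T),\Phi(C(m)))$ computes $HH^\bullet(X,\OO(m))$.

For a graded $S$-module $M$, let $M^\ZZ=\bigoplus_l(M_l)^\ZZ$, with $q$ acting on sequences by $(qf)_u=f_{u-1}$. Make it a bimodule by letting $x_i$ act as $qx_i$ and $x_i'$ as $x_i$. Under $\Phi$, multiplication by $x_i$ maps the summand $\OO(-u-1,-v)$ to $\OO(-u,-v)$, whereas $x'_i$ maps $\OO(-u,-v-1)$ to $\OO(-u,-v)$. Indexing the summands by $u$, we find that the above Hom complex is $\Hom_{S^e}(T,C^\ZZ)_{(m)}$. Therefore
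\begin{equation}\label{eq:seq}
HH^i(X,\OO(m))\cong\Ext^i_{S^e}(S,C^\ZZ)_{(m)}.
\end{equation}
The inclusion $C\ot_kk^\ZZ\to C^\ZZ$ is a quasi-isomorphism, because $H^\bullet(C)$ is finite-dimensional in each twist. The projection $K_q\to S[\xi,y]\ot_k\Lambda$ is a quasi-isomorphism of complexes of free $\Lambda$-modules, by the filtration used for \eqref{eq:proj}. Comparing $\pl_q$ with \eqref{eq:tate}, we get
\[
HH^i(X,\OO(m))\cong H^i(G\ot_\Lambda k^\ZZ),\qquad G=(\Ch\ot_RK_q)_{(m)}.
\]

The complex $G$ is free over $\Lambda$, and each $H^i(G)$ is finitely generated by \eqref{eq:les}. Since $\pl_q\pl_{\xi_i}+\pl_{\xi_i}\pl_q=(q-1)x_i$, every \v Cech term of $G$ becomes contractible when $q-1$ is inverted. So $H^i(G)$ is a finite sum of modules $\Lambda/(q-1)^e$. On $k^\ZZ$ the operator $(q-1)^e$ is surjective, with kernel isomorphic to $\Lambda/(q-1)^e$. The universal coefficient theorem now gives an isomorphism of $\Lambda$-modules
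\begin{equation}\label{eq:shift}
HH^i(X,\OO(m))\cong H^{i+1}(G).
\end{equation}
Assertion (1) follows from \eqref{eq:les} and Proposition \ref{prop:bez}.

(2) Put $l=a-m$. We first show that $q^l=1$ on \eqref{eq:seq}. By Serre duality, $C(a)[N]$ is quasi-isomorphic, as a complex of graded $S$-modules, to the graded $k$-dual of $C$. Also $k^\ZZ=\Hom_k(\Lambda,k)$. Hence \eqref{eq:seq} is, compatibly with $q$, the $k$-dual of $\Tor_{i-N}^{S^e}(S,C\ot_k\Lambda)_{(l)}$, where again $x_i$ acts as $qx_i$ and $x'_i$ as $x_i$.

This Tor group is computed by the \v Cech complex of the Hochschild chain complexes of the $\Lambda$-algebras $S_{x_{i_0}\cdots x_{i_p}}\ot_k\Lambda$, with coefficients twisted by the automorphism $\sigma\colon x_i\mapsto qx_i$. On a $\sigma$-twisted Hochschild complex, the diagonal action of $\sigma$ is naturally homotopic to the identity, by the paracyclic form of Connes' operator \cite{GJ}. In twist $l$ this action is multiplication by $q^l$, which proves the claim.

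Thus $H^\bullet(G)$ is killed by $q^l-1$, and $q-1$ is nilpotent on each $H^i(G)$. As $l\neq0$ in $k$, we conclude that $q=1$ on $H^\bullet(G)$. Let $h^i=\dim HH^i(X,\OO(m))$. Since $G/(q-1)=(\Ch\ot_RK)_{(m)}$, formula \eqref{eq:shift} gives
\[
\dim H^i(\Ch\ot_RK)_{(m)}=h^{i-1}+h^i.
\]
By Lemma \ref{lem:split}, the numbers $\dim H^i(\Ch\ot_R\ov K)_{(m)}$ satisfy the same recursion as the $h^i$. Both sequences vanish for $i\ll0$, so they agree. Now apply \eqref{eq:lesbar}; the weights $r>i$ do not contribute, by Proposition \ref{prop:model}.

(3) The local cohomology of $S$ lies in twists $\leq a<0$, and $T$ is generated in nonnegative twists. So for $m=0$ we may replace $C$ by $S$ in \eqref{eq:seq}. The exact functor $\Phi$ induces a homomorphism of Yoneda algebras $HH^\bullet(S,S)_{(0)}\to HH^\bullet(X)$. Under \eqref{eq:seq}, it is induced by the inclusion of constant sequences in the exact sequence of bimodules
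\[
0\To S\To S^\ZZ\xrightarrow{\ q-1\ }S^\ZZ\To0.
\]
By the proof of (2), $q-1$ induces zero on Ext groups in twist zero. So the homomorphism is surjective, and its kernel is the image of the connecting map. That map is linear over $HH^\bullet(S,S)_{(0)}$, so its image is generated by the image of $1$. Lifting $1$ to the sequence $f_u=-u$, we obtain the derivation $g\mapsto gf-fg=(\deg g)\,g$.
\end{proof}

\subsection{The case of hypersurfaces}\label{sub:hyper}

From now on $k$ is again algebraically closed of characteristic zero. In this subsection $c=1$ and $m=0$, and we drop the index $j$. Let $H_\bullet$ be the Koszul homology over $R$ of the partial derivatives of $F$, with the Koszul generators in degree $d-1$. Thus $J=H_0$ is the Jacobian ring. Let $B=\det\bigl(\nabla_i(\pl F/\pl x_l)\bigr)_{i,l}$, and let $\rho$ be the rank of the map
\begin{equation}\label{eq:rho}
(R_{d-2n-2})^*\cong R^-_{(n+1-d)}\To J_{nd},\qquad\varphi\longmapsto\langle\varphi,B\rangle.
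\end{equation}

\begin{theorem}\label{thm:hyper}
Let $X\subset\PP^n$ be a hypersurface of degree $d>n+1$.
\begin{enumerate}
\item For $i>r$ we have $P^i_{r,0}\cong(H_{2r-i})_{rd}$. The group $D^i_{r,0}$ is dual to $H^0(\PP^n,\Omega^r_{\PP^n}(a))$ if $i=r+n-1$, and is zero otherwise.
\item The right-hand side of \cite[Thm.\ 1.1(1)]{LL} is isomorphic to $L^i=\bigoplus_r(P^i_{r,0}\oplus D^i_{r,0})$, and
\[
\dim HH^i(X)=\begin{cases}\dim L^i-\rho,&i=2n-1,\ 2n,\\ \dim L^i,&\text{otherwise}.\end{cases}
\]
\item If $d\leq2n+1$, then $\rho=0$. If $d\geq2n+2$ and $X$ is smooth, then $\rho=\binom{d-n-2}{n}>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $A=R[y]\ot\wedge(\xi)$, a subcomplex of $K=A\oplus\eta A$, and let $\ep_0=\sum_ix_i\xi_i$. For $u,v\in A$ we have
\[
\ep(u+\eta v)=\ep_0u-\eta(d\,yu+\ep_0v).
\]
If $d\,yu+\ep_0v=0$, then $\ep_0u=0$. So $A\to\ov K$ is injective. Its cokernel $\eta A/(y,\ep_0)$ is, in weight $r$, concentrated in degree $r-1$. Hence $P^i_{r,0}\cong H^i(A)_{r,0}=(H_{2r-i})_{rd}$ for $i>r$.

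A monomial of $K^-$ of twist zero must contain $\eta$ and cannot contain $y$. So $K^-_{r,0}=(R^-\ot\wedge^r(\xi)\eta)_{(0)}$ lies in the single degree $r-1$. On it $\ep$ acts as $\ep_0$, which is the transpose of the Koszul differential of $x_0,\ldots,x_n$. The quotient by $\ep$ is therefore dual to the space of Koszul $r$-cycles with coefficients of degree $a-r$. This space is $H^0(\PP^n,\Omega^r_{\PP^n}(a))$, and it is denoted by $Z^{-r}_{a-r}$ in \cite{LL}.

(2) By the last sentence, the groups $D^i_{r,0}$ account for the last summand in the formula of \cite{LL}. Its other summands are, by their definition, the groups $H^i(\ov{S[\xi,y]})_{r,0}$. The cohomology of $S[\xi,y]$ with respect to $\ep$ is $\Ext_R^\bullet(k,S)[y]$. It lies in the twists $-n-1-jd$ and $a-jd$, $j\geq0$, and none of these is zero. Hence, for both $V=K_{(0)}$ and $V=S[\xi,y]_{(0)}$, we have exact sequences
\[
0\To\ov V_{r-1}[-1]\To V_r\To\ov V_r\To0.
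\]
By \eqref{eq:proj} and induction on $r$, we get $P^i_{r,0}\cong H^i(\ov{S[\xi,y]})_{r,0}$. This identifies $L^i$.

By (1) and Lemma \ref{lem:vanish}, the only Bezoutian which can be nonzero is
\[
\beta\colon D^{2n-1}_{n,0}\To P^{2n}_{n,0}=J_{nd}\,y^n.
\]
Multiplication by $\ep$ identifies its source with $K^-_{n+1,0}=R^-_{(n+1-d)}\,\omega$. Taking the coefficient of $y^{n+1}\eta$ gives a well-defined map $\lambda\colon H^{2n+1}(K)_{n+1,0}\to J_{nd}$. We have $\lambda(\ep gy^n)=-d\cdot g$, and \eqref{eq:beta} gives $\lambda\beta(\varphi\,\omega)=\pm\langle\varphi,B\rangle$. Since $\ep\beta=\pm\beta\ep$ on cohomology, our Bezoutian is a nonzero multiple of \eqref{eq:rho}. Now apply Theorem \ref{thm:main}(1).

(3) The source of \eqref{eq:rho} has dimension $\binom{d-n-2}{n}$, which is zero for $d\leq2n+1$. If $X$ is smooth, then $\wedge^n\mc T_X=0$. So $HH^{2n-1}(X)_n=0$, and $\beta$ is injective.
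\end{proof}

\begin{example}
The need for the correction can be seen directly. For $F=x_0^6+x_1^6+x_2^6$, the formula of \cite{LL} for $HH^4(X)$ contains $J_{12}=k\cdot(x_0x_1x_2)^4$. But $X$ is a smooth curve, so $HH^4(X)=0$. Here $\rho=1$. In general, \eqref{eq:rho} corresponds to the spectral sequence differential in weight $n$ which is asserted to vanish in \cite[\S4.3.1]{LL}. The argument there treats a \v Cech $0$-cochain as a global section.
\end{example}

\subsection{Isolated singularities}\label{sub:isolated}

In the rest of the paper we assume $N\geq1$. For $1\leq r\leq N$, define the defect
\[
\delta_r(m)=\dim\coker\Bigl(H^0\bigl(X,(\Sym^{N-r}\mc N)(2a-m)\bigr)\To H^0\bigl(X,\mc J_{N-r}(2a-m)\bigr)\Bigr).
\]
For hypersurfaces, Dimca \cite{Di} related these numbers to the syzygies of the Jacobian ideal.

\begin{theorem}\label{thm:isolated}
Let $X\subset\PP^n$ be a complete intersection with isolated singularities, and let $Y\subset\PP^n$ be a smooth one of the same multidegree. For $0\leq r\leq N$ and all $m$,
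\[
\dim HH^i(X,\OO(m))_r-\dim HH^i(Y,\OO(m))_r=
\begin{cases}\delta_r(m),&r\geq1\text{ and }i\in\{2r-1,2r\},\\0,&\text{otherwise}.\end{cases}
\]
For $r>N$ we have $HH^i(X,\OO(m))_r\cong\bigoplus_{p\in\Sigma}\mc H^{i-r}(\mc F_r)_p$. If all singularities are hypersurface singularities, this space has dimension $\sum_p\tau_p$ for $i\in\{2r-1,2r\}$, and is zero otherwise.
\end{theorem}

\begin{proof}
The case $r>N$ follows from Lemma \ref{lem:local}(3). Let $r\leq N$, and put $h^j=\dim H^j(X,\mc F_r(m))$. Call a number \emph{constant} if it is the same for all complete intersections in $\PP^n$ of the given multidegree with at most isolated singularities. The Euler characteristic $\sum_j(-1)^jh^j$ is constant. It therefore suffices to show that $h^j$ is constant for $j\neq r-1,r$, and that $h^{r-1}-\delta_r(m)$ is constant if $r\geq1$.

\emph{Step 1: $j>r$.} Here $P^{r+j}_{r,m}=0$, so Theorem \ref{thm:main} settles the case $m\geq a$. For $m<a$ we have $HH^i(X,\OO(m))_r\cong P^i_{r,m}\oplus D^i_{r,m}$. By Serre duality this space is dual to $H^{N+r-i}(X,\mc L_r(a-m))$. So it vanishes for $i>r+N$, by Lemma \ref{lem:local}(1). Together with Lemma \ref{lem:vanish}, this shows that $D^i_{r,m}=0$ for $i\neq r+N$. Hence $\dim D^{r+N}_{r,m}$ is, up to sign, the Euler characteristic of $(K^-/\ep K^-)_{r,m}$. The terms of this complex do not depend on the $F_j$, so $h^j$ is constant for $j>r$.

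\emph{Step 2: $j<r$.} We may assume $r\geq1$. Put $s=N-r<N$. The space $H^j(X,\mc L_s(m-a))$ is dual to $H^{N-j}(X,\mc F_s(2a-m))$, so by Step 1 its dimension is constant for $j<r$. In the triangle
\[
\mc L_s(m-a)\To\mc F_r(m)\To\mc C_r(m)
\]
of Lemma \ref{lem:local}(2), the last term has no hypercohomology below degree $r-1$. Hence $h^j$ is constant for $j<r-1$, and so is $h^{r-1}-\dim\ker\kappa$, where
\[
\kappa\colon H^{r-1}(X,\mc C_r(m))\To H^r(X,\mc L_s(m-a))
\]
is the connecting map.

\emph{Step 3: $\dim\ker\kappa=\delta_r(m)$.} Applying $\mc Hom(-,\omega_X)$ to the triangle gives
\[
\mc L_r(a-m)\To\mc F_s(2a-m)\To\mc C',\qquad\mc C'=\mc C_r^\vee(a-m)[1].
\]
The cohomology of $\mc C'$ has finite length, and $\mc H^s(\mc C')=\mc J_s(2a-m)$. For $s\geq1$ this holds because $\mc L_r$ lies in degrees $\leq0$. For $s=0$ it holds because the first map is given by the maximal Jacobian minors. So the Serre dual of $\kappa$ is the natural map
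\[
\kappa^*\colon HH^{2s}(X,\OO(2a-m))_s\To H^0(X,\mc J_s(2a-m)).
\]
The group $P^{2s}_{s,2a-m}$ is spanned by classes of elements of $R[y]$. Its image under $\kappa^*$ is thus the image of $H^0(X,(\Sym^s\mc N)(2a-m))$. It remains to see that this is the whole image of $\kappa^*$.

As $s<N$, Theorem \ref{thm:main} and Lemma \ref{lem:vanish} show that $P^{2s}_{s,2a-m}$ is the whole source of $\kappa^*$, unless $m=a$ and $2s=N$. In that case it has codimension one. Since $s+1\leq N$, there is a class $z\in HH^N(X,\OO(a))_{s+1}$ with nonzero image in the term $k$ of \eqref{eq:five}. Then $\pl_tz$ spans a complement of $P^N_{s,a}$. By Proposition \ref{prop:model} this class is locally zero, so $\kappa^*(\pl_tz)=0$.
\end{proof}

For a hypersurface we have $\mc J_s=\OO_\Sigma(sd)$ and $(N-r)d+2a=(n+1-r)d-2n-2$. This yields \eqref{eq:series}.

\begin{example}\label{ex:quartic}
Let $X\subset\PP^3$ be a quartic surface with isolated singularities, of total Tjurina number $\tau\geq1$, and let $\delta=h^1(\mc I_\Sigma(4))$. The series of a smooth quartic is $1+22z^2+z^4$, and $\delta_2=\tau-1$. So the dimensions of $HH^0(X),HH^1(X),\ldots$ are
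\[
1,\quad\delta,\quad22+\delta,\quad\tau-1,\quad\tau,\quad\tau,\quad\tau,\quad\ldots.
\]
\end{example}

\subsection{Characterization of smoothness}\label{sub:smooth}

The inclusions $(\Omega^r_X)^\vee=\mc H^0(\mc F_r)\to\mc F_r$ induce a map
\begin{equation}\label{eq:HKR}
\bigoplus_{p+r=i}H^p(X,(\Omega_X^r)^\vee)\To HH^i(X).
\end{equation}
We say that the \emph{HKR decomposition holds in degree $i$} if this map is bijective.

\begin{theorem}\label{thm:smooth}
For a complete intersection $X\subset\PP^n$ of dimension $N\geq1$, the following are equivalent:
\begin{enumerate}
\item $X$ is smooth.
\item The HKR decomposition holds in some positive even degree.
\item $HH^i(X)=0$ for some $i>2N$.
\end{enumerate}
Moreover, if $X$ is singular, then $HH^i(X)\neq0$ for all $i\geq2N$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3). Suppose that $X$ is singular, and let $r\geq1$. The bundle $\Sym^r\mc N$ is globally generated and surjects onto $\mc J_r\neq0$. So the composite
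\[
H^0(X,\Sym^r\mc N)\To H^r(X,\mc F_r)\To H^0(X,\mc J_r)
\]
is nonzero. The second map kills the image of $H^r(X,\mc H^0(\mc F_r))$, whose elements vanish on affine open sets. Hence \eqref{eq:HKR} is not surjective for $i=2r$. In particular $HH^{2N}(X)\neq0$.

It remains to show that $HH^i(X)\neq0$ for $i>2N$. Choose a singular point $p$ and an affine chart around it. There is a nonzero $\lambda\in k^c$ with $\sum_j\lambda_jdF_j(p)=0$. Let $L$ be the vector space of tuples of forms $(G_1,\ldots,G_c)$, of degrees $d_1,\ldots,d_c$, such that $G_j(p)=0$ for all $j$ and $\sum_j\lambda_jdG_j(p)=0$. It contains all tuples vanishing to order two at $p$, and these generate $\bigoplus_j\OO(d_j)$ away from $p$.

By Bertini's theorem, a general member of $L$ defines a complete intersection $X'$ which is smooth away from $p$. Its Jacobian matrix has rank $c-1$ at $p$, so $p$ is an isolated hypersurface singularity. By Lemma \ref{lem:local}(3), both $H^{r-1}(X',\mc F_r)$ and $H^r(X',\mc F_r)$ are nonzero for all $r>N$.

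The regular sequences form an irreducible open subset of $L$ containing $(F_1,\ldots,F_c)$. Over it the zero schemes form a flat projective family, on which the $\mc F_r$ form bounded complexes of vector bundles. By upper semicontinuity, $HH^{2r-1}(X)_r$ and $HH^{2r}(X)_r$ are nonzero for all $r>N$.
\end{proof}

The bound $2N$ in the last assertion cannot be lowered in general: a quartic surface with one node has $HH^3(X)=0$, by Example \ref{ex:quartic}. Our last example shows that the theorem does not extend to projective local complete intersections.

\begin{example}
Let $E$ be an elliptic curve and $\mc M$ a non-torsion line bundle of degree zero on $E$. Let $\pi\colon M\to E$ be the total space of $\mc M$, and let $X\subset M$ be twice the zero section. This is a projective curve which is nowhere smooth. We have $\pi_*\OO_X=\OO_E\oplus\mc M^{-1}$ and $\mc N=\pi^*\mc M^2$, and $\mc T_M$ is an extension of $\OO_M$ by $\pi^*\mc M$.

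Hence $\pi_*\mc F_r^j$ is an iterated extension of line bundles $\mc M^w$ with $w\geq2j-1$. Iterated extensions of line bundles of degree zero form an abelian category of finite length, so the same is true of $\pi_*\mc H^j(\mc F_r)$. Since $H^\bullet(E,\mc M^w)=0$ for $w\neq0$, the sheaves $\mc H^j(\mc F_r)$ with $j\geq1$ have no cohomology. Thus the HKR decomposition holds for $X$ in every degree. As $\Omega^r_X=0$ for $r>2$, we also have $HH^i(X)=0$ for all $i>3$.
\end{example}

\end{document}
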